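\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Span}{\operatorname{Span}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title[A Short Derivation of the Vlasov-Navier-Stokes Model]{A Short Derivation of the Vlasov-Navier-Stokes Model from a Two-Species Boltzmann System}
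\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bernard, Desvillettes, Golse and Ricci have identified the Vlasov-Navier-Stokes system as the limit of a Boltzmann system for a light gas and heavy particles, assuming suitable bounds and compactness on the solutions. We give a shorter proof of their theorem, for the same collision kernels and the same scaling. Both coupling terms are read off a single formula for the drag, obtained by translating the Maxwellian. The fluid equation comes from a single test function, on which the singular terms cancel exactly. No derivative of the momentum transfer rate is used, and the bound imposed on this derivative in the original theorem is removed.
\end{abstract}

\maketitle

\section{Introduction}

A thin spray is a cloud of droplets or dust particles carried by a gas and filling a negligible part of its volume. At low Mach number, such a mixture is commonly described by the Vlasov-Navier-Stokes system, whose dimensionless form is
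\begin{equation}\label{VNS}
\left\{
\begin{aligned}
&\partial_tF+v\cdot\nabla_xF=\kappa\Div_v((v-u)F)\,,
\\
&\Div_xu=0\,,
\\
&\partial_tu+\Div_x(u\otimes u)=\nu\Delta_xu-\nabla_xP+\kappa\int_{\bR^3}(v-u)F\,\dd v\,.
\end{aligned}
\right.
\end{equation}
Here $F(t,x,v)$ is the phase space density of the particles, while $u(t,x)$ and $P(t,x)$ are the velocity and the pressure of the gas. The constant $\nu$ is the viscosity, and $\kappa$ measures the friction between the two phases.

Bernard, Desvillettes, Golse and Ricci \cite{BDGR} obtained (\ref{VNS}) from a pair of Boltzmann equations, one for each phase. Their theorem is conditional, as are those of Bardos, Golse and Levermore \cite{BGL} for a single gas: bounds and compactness are assumed, and the problem is to identify the limit. Other scalings lead to the Vlasov-Stokes system \cite{BDGR2} and to the Vlasov-Euler system \cite{DGR}. Recently, Li and Xiong \cite{LX} have constructed solutions with uniform bounds and proved their convergence, for elastic hard spheres, small data and a narrower range of mass ratios. For the theorem of \cite{BDGR} in its full generality, we know of no proof other than the original one.

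The purpose of this paper is to simplify that proof. The differences are the following.

(a) \emph{The drag.} In \cite{BDGR}, the mean force on a particle is split into five terms, the momentum transfer rate $Q$ is differentiated, and the friction coefficient is recognized after an integration by parts. We let the particle velocity act on the Maxwellian instead. This gives the exact formula (\ref{Shift}), from which both coupling terms follow at once, and in which $Q'$ does not appear.

(b) \emph{The quadratic term.} The molecular collision integral, once tested, is a quadratic form with a square integrable kernel. It passes to the limit by density of tensor products, which replaces two successive truncations in velocity.

(c) \emph{The friction flux.} For the limiting scattering kernel, this flux vanishes whatever the distribution of particles. There is thus no weak limit to compute and no tensor to identify.

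(d) \emph{The fluid equation.} We never study the momentum flux by itself. One test function yields the whole Navier-Stokes equation, and one Gaussian moment formula evaluates both viscosity and convection.

These tools have a history. Computing the drag from a Maxwellian seen in the frame of the particle goes back at least to Epstein \cite{Epstein}. The test function in (d) is a perturbed test function in the sense of \cite{PSV,Evans} (see \cite{DV} for kinetic equations), and is the dual form of the treatment of the momentum flux in \cite{BGL}. Identity (\ref{Square}) is also due to \cite{BGL}. From \cite{BDGR} we keep the setting, the Taylor expansion of the particle collision integral, and the idea that isotropy removes the friction flux. No result of \cite{BDGR} is used. We quote only the classical theory of the linearized collision operator, which is needed to define $\nu$, and Poincar\'e's lemma for distributions.

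Section \ref{S-2} presents the Boltzmann system and the molecular collision integral. Section \ref{S-3} lists the assumptions on collisions between molecules and particles. The limit theorem, Theorem \ref{T-Lim}, is stated and proved in section \ref{S-4}.

\section{Boltzmann Equations for the Gas-Particle Mixture}\label{S-2}

\subsection{The dimensionless system}

Let $F(t,x,v)$ and $f(t,x,w)$ be the distribution functions of the particles and of the molecules. Let $\eta$ be the mass of a molecule divided by that of a particle, and let $\eps$ be the thermal speed of the particles divided by that of the molecules. In the scaling of \cite{BDGR},
\begin{equation}\label{Boltz}
\left\{
\begin{aligned}
&\partial_tF+v\cdot\nabla_xF=\frac1\eta\cD(F,f)\,,
\\
&\partial_tf+\frac1\eps w\cdot\nabla_xf=\cR(f,F)+\frac1{\eps^2}\cC(f)\,.
\end{aligned}
\right.
\end{equation}
Collisions between the two species are described by
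\begin{align*}
\cD(F,f)(v)&=\iint F(V)f(W)\Pi_{pg}(v,\dd V\dd W)-F(v)\int f(w)q(|\eps v-w|)\,\dd w\,,
\\
\cR(f,F)(w)&=\iint F(V)f(W)\Pi_{gp}(w,\dd V\dd W)-f(w)\int F(v)q(|\eps v-w|)\,\dd v\,.
\end{align*}
The scattering kernels $\Pi_{pg},\Pi_{gp}$ take their values in the nonnegative measures on $\bR^3\times\bR^3$ and depend on $\eps,\eta$. Velocity integrals are always over $\bR^3$.

\subsection{The collision integral for gas molecules}

It is given by
$$
\cC(f)(w)=\iint_{\bR^3\times\bS^2}(f'f'_*-ff_*)\,c(w-w_*,\omega)\,\dd w_*\dd\omega\,,
$$
where $f,f_*,f',f'_*$ are the values of $f$ at $w$, $w_*$ and
$$
w'=w-((w-w_*)\cdot\omega)\omega\,,\qquad w'_*=w_*+((w-w_*)\cdot\omega)\omega\,.
$$
The kernel $c(z,\omega)$ depends only on $|z|$ and $|z\cdot\omega|$. We assume that, for some $c_*>1$ and $\gamma\in[0,1]$, one has a.e.
\begin{equation}\label{Cutoff}
0<c(z,\omega)\le c_*(1+|z|)^\gamma\,,\qquad\bar c(z):=\int_{\bS^2}c(z,\omega)\,\dd\omega\ge\frac1{c_*}\frac{|z|}{1+|z|}\,.
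\end{equation}

Set $M(w):=(2\pi)^{-3/2}e^{-|w|^2/2}$ and $H:=L^2(M\dd w)$, with norm $\|\cdot\|$, and write
$$
\la\phi\ra:=\int\phi M\,\dd w\,,\qquad\lla G\rra:=\iint G(w,w_*)MM_*\,\dd w\dd w_*\,.
$$
The linearization of $\cC$ at $M$ leads to the operator
$$
\cL\phi:=\iint_{\bR^3\times\bS^2}(\phi+\phi_*-\phi'-\phi'_*)\,c\,M_*\,\dd w_*\dd\omega\,.
$$
We recall its classical properties (see \cite{Grad,Cerci,Golse}).

\begin{theorem}[Hilbert, Grad]\label{T-HG}
Under assumption (\ref{Cutoff}), $\cL$ is a nonnegative, self-adjoint Fredholm operator on $H$, with
$$
\Dom\cL=L^2((\bar c\star M)^2M\dd w)\,,\qquad\Ker\cL=\Span\{1,w_1,w_2,w_3,|w|^2\}\,.
$$
\end{theorem}

Since $\bar c\star M$ is bounded below by a positive constant, the closed graph theorem shows that $\cL$ is continuous from the weighted space $\Dom\cL$ to $H$. As $C_c(\bR^3)$ is dense in that space,
\begin{equation}\label{Core}
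\cL(C_c(\bR^3))^\perp=(\Img\cL)^\perp=\Ker\cL\,.
\end{equation}

The entries of $A(w):=w\otimes w-\frac13|w|^2I$ are orthogonal to $\Ker\cL$. Hence there is a unique $\tilde A\perp\Ker\cL$ with $\cL\tilde A=A$, and by \cite{DG} it has the form
$$
\tilde A(w)=\alpha(|w|)A(w)\,.
$$
As in \cite{BDGR}, we assume that the Borel function $\alpha$ is bounded. Since $A:A=\frac23|w|^4$, the viscosity is
\begin{equation}\label{DefNu}
\nu:=\tfrac1{10}\la\tilde A:\cL\tilde A\ra=\tfrac1{15}\la\alpha(|w|)|w|^4\ra\,.
\end{equation}
It is positive, because $\cL\ge0$ and $\cL\tilde A\ne0$. The usual formula for the fourth moments of a Gaussian, and the independence of $|w|$ and $w/|w|$ under $M\dd w$, give
\begin{equation}\label{Four}
\la a(|w|)w_iw_jw_kw_l\ra=\tfrac1{15}\la a(|w|)|w|^4\ra(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})\,.
\end{equation}
The prefactor equals $1$ for $a=1$, and $\nu$ for $a=\alpha$.

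Call a Borel function $\phi$ \emph{admissible} if $|\phi(w)|\le C(1+|w|^2)$, and set
$$
\Gamma_\phi(w,w_*):=\tfrac12\int_{\bS^2}(\phi'+\phi'_*-\phi-\phi_*)\,c\,\dd\omega\,.
$$
Then $|\Gamma_\phi|\le C(1+|w|+|w_*|)^3$, so that $\Gamma_\phi\in L^2(MM_*\dd w\dd w_*)$. Besides, $\Gamma_\phi=0$ for $\phi=1,w_1,w_2,w_3$.

\begin{lemma}\label{L-Coll}
Let $\phi$ be admissible. Then
\begin{align}
\int\phi\,\cC(M(1+\eps h))\,\dd w&=-\eps\la h\cL\phi\ra+\eps^2\lla\Gamma_\phi hh_*\rra&&\text{for }h\in H\,,\label{WeakC}
\\
\lla\Gamma_\phi hh_*\rra&=\tfrac12\la h^2\cL\phi\ra&&\text{for }h\in\Ker\cL\,.\label{Square}
\end{align}
\end{lemma}

\begin{proof}
For fixed $\omega$, the map $(w,w_*)\mapsto(w',w'_*)$ is a linear isometric involution. It preserves $c$ and $MM_*$, and commutes with the exchange of $w$ and $w_*$, which also preserves $c$. Hence $\int\phi\,\cC(f)\,\dd w=\iint\Gamma_\phi ff_*\,\dd w\dd w_*$ for $f\in MH$, the gain and loss terms being absolutely convergent. For the same reason, $\lla\Gamma_\phi G\rra=0$ for each polynomial $G(w,w_*)$ that is unchanged by collisions. Moreover $\cL\phi=-2\int\Gamma_\phi M_*\,\dd w_*$, so that
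$$
\lla\Gamma_\phi(k+k_*)\rra=-\la k\cL\phi\ra\qquad\text{for }k\in H\,.
$$
Formula (\ref{WeakC}) follows by expanding $ff_*$, with $G=1$ and $k=h$. Formula (\ref{Square}) follows with $G=(h+h_*)^2$ and $k=h^2$.
\end{proof}

\section{Assumptions on the Scattering Kernels}\label{S-3}

We fix $p>3$ and set $m(V):=(1+|V|^2)^{-p}$, so that
\begin{equation}\label{Weight}
\int(1+|V|)^3m(V)\,\dd V<\infty\,.
\end{equation}
Below, $q$, $Q$ and $C$ are independent of $\eps$ and $\eta$, which are small.

\medskip\noindent
\textbf{Assumption (H1).} The function $q$ is measurable, $0\le q(r)\le C(1+r)$, and
$$
\int\dd v\,\Pi_{pg}(v,\dd V\dd W)=\int\dd w\,\Pi_{gp}(w,\dd V\dd W)=q(|\eps V-W|)\,\dd V\dd W\,.
$$

\noindent
\textbf{Assumption (H2).} For some $Q\in C(\bR_+^*)$ with $0\le Q(r)\le C(1+r)$, and with $B(z):=Q(|z|)z$, one has
\begin{align*}
\frac1\eta\int\dd v\,(v-V)\Pi_{pg}(v,\dd V\dd W)&=-\frac1\eps\int\dd w\,(w-W)\Pi_{gp}(w,\dd V\dd W)
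\\
&=\frac{B(W-\eps V)}{\eps(1+\eta)}\,\dd V\dd W\,.
\end{align*}

\noindent
\textbf{Assumption (H3).} With $U:=(\eps V+\eta W)/(1+\eta)$, one has
$$
\int\dd v\,|\eps v-U|^2\Pi_{pg}(v,\dd V\dd W)\le C\eta^2(1+|\eps V-W|^2)q(|\eps V-W|)\,\dd V\dd W\,.
$$

\noindent
\textbf{Assumption (H4).} There is a nonnegative measure $\Pi^{0,0}_{gp}(w,\dd V\dd W)\dd w$, invariant under $(w,V,W)\mapsto(Rw,V,RW)$ for all $R\in O_3(\bR)$, for which the function $(1+|V|^2)^{-3}(1+|w|^2+|W|^2)M(W)$ is integrable, and such that
$$
\int_Vm(V)\left|\iint_{w,W}\Phi(w,W)(\Pi_{gp}-\Pi^{0,0}_{gp})(w,\dd V\dd W)\,\dd w\right|\to0\quad\text{as }\eps,\eta\to0
$$
whenever $|\Phi(w,W)|\le C(1+|w|^2+|W|^2)M(W)$. The bars denote the total variation of a measure in $V$.

\medskip\noindent
\textbf{Assumption (H5).} For all $h\in H$,
$$
\iiint m(V)(1+|w|^2)(1+|W|^2)M(W)|h(W)|\,\Pi_{gp}(w,\dd V\dd W)\,\dd w\le C\|h\|\,.
$$

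These are the assumptions of \cite{BDGR}, except that the condition $|Q'(r)|\le C(1+r)$ has been deleted from (H2). As in the proof given there, the same exponent $p$ serves in (H4), (H5) and in the decay of the particle distribution. Elastic collisions and the diffuse reflection model of Charles \cite{Charles} are the examples treated in section 3 of \cite{BDGR}.

By (H1), the collision integrals have the weak forms
\begin{align}
\int\phi\,\cD(F,f)\,\dd v&=\iiint(\phi(v)-\phi(V))F(V)f(W)\Pi_{pg}(v,\dd V\dd W)\,\dd v\,,\label{WeakD}
\\
\int\phi\,\cR(f,F)\,\dd w&=\iiint(\phi(w)-\phi(W))F(V)f(W)\Pi_{gp}(w,\dd V\dd W)\,\dd w\,.\label{WeakR}
\end{align}

\section{Passage to the Limit}\label{S-4}

\subsection{Statement of the theorem}

Let $\Omega:=\bR_+^*\times\bR^3$ be the domain of $(t,x)$.

\begin{theorem}\label{T-Lim}
Assume (\ref{Cutoff}) and (H1)-(H5), and that $\alpha$ is bounded. Let $\eps_n,\eta_n>0$ satisfy $\eps_n\to0$ and $\eta_n/\eps_n^2\to0$. Let $F_n\ge0$ and $g_n$ be $C^1$ functions such that $F_n\to F$ in $L^\infty_{loc}$ weak-$*$ and $g_n\to g$ in $L^2_{loc}(\Omega\times\bR^3)$ weak, and put $f_n:=M(1+\eps_ng_n)$. Suppose that, for each compact $K\subset\Omega$,

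\smallskip\noindent
(a) $(F_n,f_n)$ solves (\ref{Boltz}) with $\eps=\eps_n$ and $\eta=\eta_n$;

\noindent
(b) $F_n(t,x,v)\le C_Km(v)$ on $K\times\bR^3$, uniformly in $n$;

\noindent
(c) the sequence $\la g_n^2\ra$ is bounded in $L^1(K)$;

\noindent
(d) $\la\phi g_n\ra\to\la\phi g\ra$ strongly in $L^2(K)$ for each $\phi\in C_c(\bR^3)$.

\smallskip
Then
\begin{equation}\label{Form}
g=\rho(t,x)+u(t,x)\cdot w+\tfrac12\theta(t,x)(|w|^2-3)\quad\text{a.e.}
\end{equation}
with $\rho,u,\theta\in L^2_{loc}(\Omega)$, and $(F,u)$ solves (\ref{VNS}) in the sense of distributions, with $\nu$ given by (\ref{DefNu}) and
$$
\kappa:=\tfrac13\la Q(|w|)|w|^2\ra\,.
$$
If in addition $g_n\ge0$ and the solutions live in a fixed periodic box, then $\rho,u,\theta$ belong to $L^\infty(\Omega)$.
\end{theorem}

This contains Theorem 4.1 of \cite{BDGR}, where $g_n\ge0$ is assumed and the periodic box is introduced in section 2.2. Clearly $\kappa>0$ unless $Q\equiv0$, a case tacitly excluded there. The boundedness of $\rho,u,\theta$ is stated in \cite{BDGR} without an argument. It plays no role in the derivation of (\ref{VNS}), and we prove it separately in section \ref{SS-Bound}. It may fail if the two additional conditions are dropped: for a unit vector $e$, the solutions $F_n=0$, $f_n=M\exp(\eps_n(e\times x)\cdot w)$ give $u=e\times x$.

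\subsection{Proof of Theorem \ref{T-Lim}}

We write $\eps,\eta$ for $\eps_n,\eta_n$. The compact set $K\subset\Omega$ is arbitrary. Constants may depend on $K$ and on the test functions, but not on $n$.

\subsubsection{Step 1: Linear and quadratic moments.}

\begin{proposition}\label{P-Mom}
One has $g\in L^2(K;H)$. For all $\phi\in H$ and $\Gamma\in L^2(MM_*\dd w\dd w_*)$,
$$
\la\phi g_n\ra\to\la\phi g\ra\text{ in }L^2(K)\,,\qquad\lla\Gamma g_ng_{n*}\rra\to\lla\Gamma gg_*\rra\text{ in }L^1(K)\,.
$$
\end{proposition}

\begin{proof}
By (c), $g_n$ is bounded in $L^2(K;H)$, so its weak limit $g$ lies in that space. By the Cauchy-Schwarz inequality, the linear maps $\phi\mapsto\la\phi g_n\ra\in L^2(K)$ and $\Gamma\mapsto\lla\Gamma g_ng_{n*}\rra\in L^1(K)$ are bounded uniformly in $n$, and the same holds with $g$ in place of $g_n$. It is therefore enough to check convergence on sets with dense span. For $\phi\in C_c(\bR^3)$, this is (d). For $\Gamma=\phi_1(w)\phi_2(w_*)$ with $\phi_1,\phi_2\in C_c(\bR^3)$, the quadratic moment is $\la\phi_1g_n\ra\la\phi_2g_n\ra$, and (d) applies to each factor.
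\end{proof}

\subsubsection{Step 2: Local equilibrium and incompressibility.}

By (b), (H1) and (H5), each admissible $\phi$ satisfies
\begin{equation}\label{BoundR}
\int|\phi\,\cR(Mh,F_n)|\,\dd w\le C\|h\|\quad\text{on }K\,,\text{ for all }h\in H\,.
\end{equation}
Let $\psi$ be a finite sum of products $\zeta(t,x)\phi(w)$, with $\zeta\in C^\infty_c(\Omega)$ and $\phi$ admissible. Multiply the equation for $f_n$ by $\psi/\eps$, integrate by parts in $(t,x)$, and then integrate in $w$. All integrals converge absolutely by (c) and (\ref{BoundR}), and (\ref{WeakC}) gives
\begin{multline}\label{Weak}
\int_\Omega\Big\la g_n\Big(\partial_t\psi+\frac1\eps w\cdot\nabla_x\psi-\frac1{\eps^2}\cL\psi\Big)\Big\ra\,\dd t\dd x
\\
+\frac1\eps\int_\Omega\Big(\lla\Gamma_\psi g_ng_{n*}\rra+\int\psi\,\cR(f_n,F_n)\,\dd w\Big)\,\dd t\dd x=0\,.
\end{multline}

\begin{proposition}\label{P-Form}
The limit $g$ has the form (\ref{Form}), and $\Div_xu=0$.
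\end{proposition}

\begin{proof}
Take $\psi=\zeta\phi$ with $\phi\in C_c(\bR^3)$, and multiply (\ref{Weak}) by $\eps^2$. By Proposition \ref{P-Mom} and (\ref{BoundR}), the limit is $\int_\Omega\zeta\la g\cL\phi\ra\,\dd t\dd x=0$. Thus $\int_\Omega\zeta g\,\dd t\dd x\in\Ker\cL$ for all $\zeta$, by (\ref{Core}). Hence $g(t,x,\cdot)\in\Ker\cL$ a.e., which is (\ref{Form}). The coefficients are moments of $g$, so they are in $L^2_{loc}(\Omega)$.

For $\psi=\zeta$, all collision terms vanish, and (\ref{Weak}) reads
\begin{equation}\label{Mass}
\eps\partial_t\la g_n\ra+\Div_x\la wg_n\ra=0\,.
\end{equation}
In the limit, $\Div_xu=\Div_x\la wg\ra=0$.
\end{proof}

\subsubsection{Step 3: The drag and the Vlasov equation.}

By (H2), the mean acceleration of a particle with velocity $V$ is
$$
a_n(t,x,V):=\frac1{\eps(1+\eta)}\int B(W-\eps V)f_n(t,x,W)\,\dd W\,.
$$
By (H2) and (\ref{WeakR}), the same field gives the force on the gas:
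\begin{equation}\label{Reaction}
\frac1\eps\int w\,\cR(f_n,F_n)\,\dd w=-\int F_na_n\,\dd V\,.
\end{equation}
The next proposition expresses that, seen from the particle, the fluctuation of the gas is $g-V\cdot w$ to leading order.

\begin{proposition}\label{P-Drag}
One has $F_na_n\to\kappa F\,(u-V)$ weakly in $L^1(K\times\bR^3)$.
\end{proposition}

\begin{proof}
Set $B_y(w):=B(w-y)$ and $\delta(r):=\sup_{|y|\le r}\|B_y-B\|$. Since $B$ is continuous and of at most quadratic growth, $\delta(r)\le C(1+r^2)$, and $\delta(r)\to0$ as $r\to0$ by dominated convergence.

The integral $\la B_{sy}\ra=\int B(z)M(z+sy)\,\dd z$ vanishes at $s=0$, because $B$ is odd. Since $\nabla M=-wM$, its derivative in $s$ is $-\la B_{sy}\,y\cdot w\ra$. Taking $y=\eps V$, we obtain
\begin{equation}\label{Shift}
(1+\eta)a_n=\la B_{\eps V}g_n\ra+\frac1\eps\la B_{\eps V}\ra=\la B_{\eps V}g_n\ra-\int_0^1\la B_{s\eps V}\,V\cdot w\ra\,\dd s\,.
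\end{equation}
By the Cauchy-Schwarz inequality,
$$
\big|(1+\eta)a_n-\la B\,(g_n-V\cdot w)\ra\big|\le\delta(\eps|V|)(\|g_n\|+|V|)\,.
$$
The right hand side tends to $0$ in $L^1(K\times\bR^3;m(V)\dd t\dd x\dd V)$, by (c), (\ref{Weight}) and dominated convergence. Hence, by Proposition \ref{P-Mom}, $a_n$ converges strongly in this space to
$$
\la B\,(g-V\cdot w)\ra=\la Q(|w|)w\otimes w\ra(u-V)=\kappa(u-V)\,,
$$
the even part of $g$ giving no contribution. Finally, $F_n/m$ is bounded in $L^\infty(K\times\bR^3)$ by (b), and so converges weak-$*$ to $F/m$ there. The conclusion follows by taking the product.
\end{proof}

We can now derive the first equation in (\ref{VNS}). Let $\phi\in C^\infty_c(\Omega\times\bR^3)$ be supported in $K\times\bR^3$. Insert $\phi(v)-\phi(V)=\nabla_v\phi(V)\cdot(v-V)+O(|v-V|^2)$ in (\ref{WeakD}). By (H2), the equation for $F_n$ gives
\begin{multline*}
\left|\int_{\Omega\times\bR^3}F_n(\partial_t\phi+v\cdot\nabla_x\phi+a_n\cdot\nabla_v\phi)\,\dd t\dd x\dd v\right|
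\\
\le\frac C\eta\int_K\iiint|v-V|^2F_n(V)|f_n(W)|\,\Pi_{pg}(v,\dd V\dd W)\,\dd v\,\dd t\dd x\,.
\end{multline*}
Since $\eps(v-V)=(\eps v-U)+\frac\eta{1+\eta}(W-\eps V)$, assumptions (H1) and (H3) imply
$$
\int\dd v\,|v-V|^2\Pi_{pg}(v,\dd V\dd W)\le C\frac{\eta^2}{\eps^2}(1+|V|)^3(1+|W|)^3\,\dd V\dd W\,.
$$
By (b), (\ref{Weight}) and (c), the right hand side of the previous inequality is therefore $O(\eta/\eps^2)$, and tends to $0$. Proposition \ref{P-Drag} then yields
$$
\int_{\Omega\times\bR^3}F(\partial_t\phi+v\cdot\nabla_x\phi+\kappa(u-v)\cdot\nabla_v\phi)\,\dd t\dd x\dd v=0\,,
$$
which is the Vlasov equation.

\subsubsection{Step 4: The friction flux.}

\begin{proposition}\label{P-Flux}
One has $\int\tilde A\,\cR(f_n,F_n)\,\dd w\to0$ in $L^2(K)$.
\end{proposition}

\begin{proof}
The entries of $\tilde A$ are admissible. By (\ref{BoundR}) and (c), we may thus replace $f_n$ with $M$, at the cost of an error $O(\eps)$ in $L^2(K)$. Set $\Phi(w,W):=M(W)(\tilde A(w)-\tilde A(W))$. By (b) and (H4), the integral
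$$
\iiint F_n(V)\Phi(Rw,RW)\,\Pi^{0,0}_{gp}(w,\dd V\dd W)\,\dd w
$$
converges absolutely and does not depend on $R\in O_3(\bR)$. Its average over $R$ is $0$, since $\tilde A$ has mean zero on each sphere centered at the origin. So it vanishes, and subtracting it (with $R=I$) from (\ref{WeakR}) gives, on $K$,
$$
\left|\int\tilde A\,\cR(M,F_n)\,\dd w\right|\le C\int_Vm(V)\left|\iint_{w,W}\Phi\,(\Pi_{gp}-\Pi^{0,0}_{gp})(w,\dd V\dd W)\,\dd w\right|\,.
$$
This tends to $0$ by (H4).
\end{proof}

\subsubsection{Step 5: The Navier-Stokes equation.}

Let $\xi\in C^\infty_c(\Omega;\bR^3)$ satisfy $\Div_x\xi=0$. Summing over repeated indices, with $\partial_i=\partial_{x_i}$, we choose
$$
\psi:=\xi\cdot w+\eps\chi\,,\qquad\chi:=\tilde A:\nabla_x\xi=\alpha(|w|)w_iw_j\partial_i\xi_j\,.
$$
Then $\Gamma_\psi=\eps\Gamma_\chi$ and $\cL\psi=\eps\cL\chi$, while
$$
\cL\chi=A:\nabla_x\xi=w_iw_j\partial_i\xi_j=w\cdot\nabla_x(\xi\cdot w)\,.
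$$
The singular terms in (\ref{Weak}) cancel, and with (\ref{Reaction}) we are left with
\begin{multline*}
\int_\Omega\Big(\la g_n(w\cdot\partial_t\xi+w\cdot\nabla_x\chi+\eps\partial_t\chi)\ra+\lla\Gamma_\chi g_ng_{n*}\rra\Big)\,\dd t\dd x
\\
=\int_\Omega\Big(\xi\cdot\int F_na_n\,\dd V-\int\chi\,\cR(f_n,F_n)\,\dd w\Big)\,\dd t\dd x\,.
\end{multline*}
Proposition \ref{P-Mom} applies to the left hand side, and Propositions \ref{P-Drag} and \ref{P-Flux} to the right hand side. Using (\ref{Square}) in the limit, we find
$$
\int_\Omega\Big(u\cdot\partial_t\xi+\la g\,w\cdot\nabla_x\chi\ra+\tfrac12\la g^2\cL\chi\ra+\kappa\,\xi\cdot\int(v-u)F\,\dd v\Big)\,\dd t\dd x=0\,.
$$

Now $g$ is the sum of $u\cdot w$ and of a radial function. Only the odd part of $g$ contributes to the second term. In the third term, the odd part of $g^2$ contributes nothing, and the square of the radial function contributes a multiple of $\Div_x\xi=0$. Hence (\ref{Four}) and $\Div_x\xi=0$ give
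\begin{align*}
\la g\,w\cdot\nabla_x\chi\ra&=\la\alpha\,w_iw_jw_kw_l\ra\,u_l\,\partial_i\partial_k\xi_j=\nu\,u\cdot\Delta_x\xi\,,
\\
\tfrac12\la g^2\cL\chi\ra&=\tfrac12\la w_iw_jw_kw_l\ra\,u_ku_l\,\partial_i\xi_j=(u\otimes u):\nabla_x\xi\,.
\end{align*}
In other words, the distribution
$$
T:=\partial_tu+\Div_x(u\otimes u)-\nu\Delta_xu-\kappa\int(v-u)F\,\dd v
$$
vanishes on divergence-free test fields, and in particular $\operatorname{curl}_xT=0$. By Poincar\'e's lemma for distributions (\cite{Schwartz}, chapter II), a vector-valued distribution on $\Omega$ with vanishing curl in $x$ is the gradient in $x$ of a distribution. Thus $T=-\nabla_xP$, and (\ref{VNS}) is proved.

\subsection{Boundedness of the fluid variables}\label{SS-Bound}

It remains to prove the last assertion of the theorem. Take $\psi=\xi\cdot w$ in (\ref{Weak}), with any $\xi\in C^\infty_c(\Omega;\bR^3)$, and multiply by $\eps$. By (\ref{Reaction}) and Proposition \ref{P-Drag}, the limit is $\Div_x\la w\otimes w\,g\ra=0$. Since $\la w\otimes w\,g\ra=(\rho+\theta)I$, the sum $\rho+\theta$ is a function $\sigma(t)$ of time alone.

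If $g_n\ge0$, the polynomial (\ref{Form}) is nonnegative for a.e. $(t,x)$. Letting $|w|\to\infty$ gives $\theta\ge0$, and $w=0$ gives $\frac32\theta\le\rho$. Therefore
$$
0\le\theta\le\rho\le\sigma\le\tfrac53\rho\,,\qquad|u|\le\tfrac12\la(1+|w|^2)g\ra=\tfrac12(\rho+3\sigma)\le2\sigma\,.
$$
In a periodic box, (\ref{Mass}) shows that the mean of $\la g_n\ra$ over the box is independent of $t$. The same is then true of the mean $\bar\rho$ of $\rho$. Averaging $\sigma\le\frac53\rho$ over the box gives $\sigma(t)\le\frac53\bar\rho$ for a.e. $t$, so that $\rho,u,\theta$ are bounded. \qed

\section{Conclusions and Perspectives}

The proof separates the roles of the assumptions. The two coupling terms depend only on (H1), (H2) and the moments of $g_n$. Assumption (H3) and the condition $\eta\ll\eps^2$ serve only to discard velocity diffusion in the particle equation. Assumption (H4) is needed only for the single matrix field $\Phi$ of Step 4.

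Two limitations of \cite{BDGR} remain. First, $\alpha$ is assumed to be bounded, which is the case for cutoff Maxwell molecules. We use this to make $\tilde A$ admissible, so that (H4) and (H5) apply to it. Second, the theorem is still conditional on the bounds (b)-(c) and on the compactness (d). Obtaining such information from the initial data is a different problem, for which we refer to \cite{LX} in the perturbative setting.

\begin{thebibliography}{99}

\bibitem{BGL}
C. Bardos, F. Golse, C. D. Levermore, \emph{Fluid dynamic limits of kinetic equations. I. Formal derivations}, J. Stat. Phys. \textbf{63} (1991), 323--344.

\bibitem{BDGR}
E. Bernard, L. Desvillettes, F. Golse, V. Ricci, \emph{A derivation of the Vlasov-Navier-Stokes model for aerosol flows from kinetic theory}, Commun. Math. Sci. \textbf{15} (2017), 1703--1741. Numbering refers to arXiv:1608.00422.

\bibitem{BDGR2}
E. Bernard, L. Desvillettes, F. Golse, V. Ricci, \emph{A derivation of the Vlasov-Stokes system for aerosol flows from the kinetic theory of binary gas mixtures}, Kinet. Relat. Models \textbf{11} (2018), 43--69.

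\bibitem{Cerci}
C. Cercignani, \emph{Theory and Application of the Boltzmann Equation}, Scottish Academic Press, 1975.

\bibitem{Charles}
F. Charles, in \emph{Proceedings of the 26th International Symposium on Rarefied Gas Dynamics}, AIP Conf. Proc. \textbf{1084} (2008), 409--414.

\bibitem{DV}
A. Debussche, J. Vovelle, \emph{Diffusion limit for a stochastic kinetic problem}, Commun. Pure Appl. Anal. \textbf{11} (2012), 2305--2326.

\bibitem{DG}
L. Desvillettes, F. Golse, \emph{A remark concerning the Chapman-Enskog asymptotics}, in \emph{Advances in Kinetic Theory and Computing}, World Scientific, 1994, 191--203.

\bibitem{DGR}
L. Desvillettes, F. Golse, V. Ricci, \emph{A formal passage from a system of Boltzmann equations for mixtures towards a Vlasov-Euler system of compressible fluids}, Acta Math. Appl. Sin. Engl. Ser. \textbf{35} (2019), 158--173.

\bibitem{Epstein}
P. S. Epstein, \emph{On the resistance experienced by spheres in their motion through gases}, Phys. Rev. \textbf{23} (1924), 710--733.

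\bibitem{Evans}
L. C. Evans, \emph{The perturbed test function method for viscosity solutions of nonlinear PDE}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{111} (1989), 359--375.

\bibitem{Golse}
F. Golse, \emph{The Boltzmann equation and its hydrodynamic limits}, in \emph{Handbook of Differential Equations: Evolutionary Equations}, vol. II, Elsevier, 2005, 159--301.

\bibitem{Grad}
H. Grad, \emph{Asymptotic theory of the Boltzmann equation. II}, in \emph{Rarefied Gas Dynamics} (Paris, 1962), vol. I, Academic Press, 1963, 26--59.

\bibitem{LX}
S. Li, L. Xiong, \emph{A rigorous derivation of the Vlasov-Navier-Stokes model from multicomponent Boltzmann equations}, preprint arXiv:2608.27864, 2026.

\bibitem{PSV}
G. C. Papanicolaou, D. Stroock, S. R. S. Varadhan, \emph{Martingale approach to some limit theorems}, in \emph{Papers from the Duke Turbulence Conference}, Duke University, 1977.

\bibitem{Schwartz}
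L. Schwartz, \emph{Th\'eorie des distributions}, Hermann, Paris, 1966.

\end{thebibliography}

\end{document}
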